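\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\mE}{\mathbf E}
\newcommand{\e}{\epsilon}
\newcommand{\loc}{\mathrm{loc}}

\title[A second moment theorem for KPZ limits]{A second moment theorem for KPZ scaling limits of linear flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Following Tsai, Parekh characterized the one-dimensional multiplicative stochastic heat equation by nineteen moments and deduced two scaling limits. We prove that homogeneous linear flows whose mass is continuous in time, or has vanishing relative jumps, converge in law to this equation if and only if their first \emph{two} moments converge. With arbitrary jumps, four moments suffice and three do not. We then give an explicit necessary and sufficient condition for the convergence of heat equations driven by stationary, reflection-invariant Gaussian potential and transport noise. It contains both of Parekh's limits, in stronger topologies. It also proves the weak-diffusivity conjecture of Brockington and Warren, and it covers derivative noise of every order $\gamma\ge 1/4$.
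\end{abstract}

\maketitle

\section{Introduction}

Let $\xi$ be a space-time white noise and let $\sigma\ge0$. We study convergence to the It\^o-Walsh solution of
\begin{equation}\label{she}\tag{mSHE}
\partial_t \mathcal U=\tfrac12\partial_y^2\mathcal U+\sigma\,\mathcal U\,\xi,\qquad y\in\R,
\end{equation}
whose logarithm solves the KPZ equation. Write $U^\sigma_{s,t}(x,y)$ for the solution at $(t,y)$ started from $\delta_x$ at time $s$.

The moments of $U^\sigma$ grow too quickly for the classical method of moments. Tsai \cite{Ts24} discovered, for the two-dimensional stochastic heat flow, that four moments nevertheless determine the law once the flow structure is taken into account. Parekh \cite[Proposition 1.1]{Par} proved a one-dimensional version with nineteen moments, and expected the optimal number to be four. He applied it to a heat equation with derivative noise and to one with advective noise. We determine how many moments are needed, and we replace those two examples by a necessary and sufficient condition.

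We begin with notation. The parameter $\e$ tends to $0$ along a sequence. The heat kernel and heat semigroup are $p_t$ and $P_t$, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. The space $\mathcal M(\R^2)$ of nonnegative locally finite measures carries the vague topology. We put $\R^4_\uparrow=\{(s,t,x,y):s<t\}$ and give $C(\R^4_\uparrow)$ the locally uniform topology. A kernel acts by $Zf(x)=\int Z(x,dy)f(y)$.

\begin{defn}\label{flow}
A \emph{flow} is a family of random nonnegative kernels $Z_{s,t}(x,dy)$ on $\R$, indexed by $s<t$ and jointly measurable in $(\omega,x)$, such that:
\begin{enumerate}
\item kernels belonging to disjoint intervals $(s,t]$ are independent;
\item for all $s<t<u$ and $x$, almost surely $Z_{s,u}(x,\cdot)=\int Z_{s,t}(x,dy)Z_{t,u}(y,\cdot)$;
\item $\E[Z_{s,t}1(x)]=1$.
\end{enumerate}
The mass $M_t=Z_{s,t}1(x)$, with $M_s=1$, is then a martingale. The flow has \emph{jumps at most $j$} if each such martingale has a c\`adl\`ag version with $|M_t-M_{t-}|\le jM_{t-}$. It is \emph{homogeneous} if the law of $Z_{s,t}1(x)$ depends only on $t-s$.
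\end{defn}

The $n$th moment of a flow is the operator $Q^n_{s,t}H(\mathbf x)=\E\int H(\mathbf y)\prod_{i=1}^nZ_{s,t}(x_i,dy_i)$. For $U^\sigma$ it equals
\begin{equation}\label{bose}
\mE_{\mathbf x}\Big[H(B_{t-s})\exp\Big(\sigma^2\sum_{i<k}\int_0^{t-s}\delta_0(B^i_r-B^k_r)\,dr\Big)\Big],
\end{equation}
where $B$ is a Brownian motion in $\R^n$ \cite{BC95}. We say that the \emph{$n$th moments of $Z^\e$ converge} if, for all $s<t$ and $H\in C_b(\R^n)$, the functions $Q^{\e,n}_{s,t}H$ are uniformly bounded for small $\e$ and tend to \eqref{bose} locally uniformly. We write $Z^\e\Rightarrow U^\sigma$ if
\[
\big(Z^\e_{s_i,t_i}f_i(x_i^\e)\big)_{i\le m}\longrightarrow\big(U^\sigma_{s_i,t_i}f_i(x_i)\big)_{i\le m}\quad\text{in law}
\]
whenever $s_i<t_i$, $f_i\in C_b(\R)$ and $x_i^\e\to x_i$.

\begin{thm}[Second moment theorem]\label{two}
Let $Z^\e$ be homogeneous flows with jumps at most $j_\e$, where $j_\e\to0$. Then $Z^\e\Rightarrow U^\sigma$ if and only if the first two moments of $Z^\e$ converge. In that case the moments of every order converge.
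\end{thm}

The flows need not be driven by Gaussian noise, and nothing is assumed about moments above the second. Earlier uses of moment characterizations, such as \cite{Par,DPS26} and, in two dimensions, \cite{Ts24,DHP26}, require an analysis of four or more interacting particles. Here one pair is enough. The next result shows that the assumption $j_\e\to0$ cannot be dropped.

\begin{thm}[The optimal number of moments with jumps]\label{four}\leavevmode
\begin{enumerate}
\item[(a)] If the first four moments of a sequence of flows converge, then $Z^\e\Rightarrow U^\sigma$.
\item[(b)] For all $\sigma>0$ and $j\in(0,1)$ there is a homogeneous flow with jumps at most $j$ whose first three moments equal those of $U^\sigma$, but whose law is different.
\end{enumerate}
\end{thm}

Part (a) is the one-dimensional counterpart of Tsai's theorem. Remark \ref{measure} transfers it to the measure-valued setting of \cite{Par}.

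Our main application concerns the It\^o equation
\begin{equation}\label{gshe}\tag{gSHE}
du=\tfrac12\partial_y^2u\,dt+u\,V^\e(dt,y)-\partial_y\big(u\,W^\e(dt,y)\big).
\end{equation}
Here $(V^\e,W^\e)$ is a centered Gaussian field which is Brownian in time, with
\[
\E[V^\e(1,x)V^\e(1,y)]=R_\e(x-y),\qquad \E[W^\e(1,x)W^\e(1,y)]=C_\e(x-y),
\]
and $\E[W^\e(1,x)V^\e(1,y)]=D_\e(x-y)$. We assume that these three functions lie in $C_b^\infty(\R)$, that $C_\e(0)<1$, and that $D_\e$ is even. The last assumption says that the law of the noise is invariant under $y\mapsto-y$. \emph{No uniformity in $\e$ is assumed.} In particular there is no scaling form, no decay of correlations, and no lower bound on the molecular diffusivity $1-C_\e(0)$. Define
\[
F_\e(r)=\int_0^r\frac{R_\e(u)}{1-C_\e(u)}\,du .
\]

\begin{thm}[Domain of attraction among Gaussian equations]\label{gauss}
Let $Z^\e$ be the propagators of \eqref{gshe}. The following are equivalent.
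\begin{enumerate}
\item[(A)] For each $t>0$, the measure $dx\,Z^\e_{0,t}(x,dy)$ converges in law in $\mathcal M(\R^2)$ to $U^\sigma_{0,t}(x,y)\,dx\,dy$.
\item[(B)] $Z^\e\Rightarrow U^\sigma$, and all moments converge.
\item[(C)] Both of the following hold.
\begin{enumerate}
\item[(C1)] $\int_{-1}^1C_\e^2/(1-C_\e)\to0$.
\item[(C2)] The sequence $F_\e$ is bounded in $L^2_\loc(\R)$, and along every subsequence on which it has a weak limit $F$,
\[
F_\e'+(F_\e-F)^2\longrightarrow\sigma^2\delta_0\quad\text{as distributions.}
\]
\end{enumerate}
\end{enumerate}
In this case, for bounded Lipschitz $f_i$, the convergence in law in \textup{(B)} holds locally uniformly in the terminal times $t_i\ge s_i$. If moreover $W^\e=0$, then the densities $Z^\e_{s,t}(x,y)$ converge in law in $C(\R^4_\uparrow)$.
\end{thm}

For short-range noise, (C2) reduces to the convergence of one number.

\begin{cor}[Short-range noise]\label{short}
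Suppose that $R_\e$ is supported in $[-r_\e,r_\e]$, where $r_\e\to0$, and put
\begin{equation}\label{sig}
\sigma_\e^2=\int_\R\frac{R_\e}{1-C_\e}+\int_{-r_\e}^{r_\e}F_\e^2 .
\end{equation}
\begin{enumerate}
\item[(a)] $Z^\e\Rightarrow U^\sigma$ if and only if \textup{(C1)} holds and $\sigma_\e\to\sigma$.
\item[(b)] If \textup{(C1)} holds and $\sigma_\e\to\infty$, then $Z^\e_{0,t}1(x)\to0$ in probability for all $t>0$ and $x$.
\item[(c)] If $V^\e=\lambda_\e W^\e$ with $\lambda_\e\to\infty$, then \textup{(C1)} may be omitted from both statements.
\end{enumerate}
\end{cor}

The two limits in \cite{Par} correspond to the two terms of \eqref{sig}. For the derivative noise of Theorem 1.2 there, the first term vanishes and the second is Parekh's $\sigma_p^2$. For the advective noise of Theorem 1.3 there, which was first treated in \cite{Par24}, the first term is $\gamma_{\mathrm{ext}}^2$ and the second is $O(\e)$. A related combination of two effects occurs for the averaging process \cite{DPS26}.

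Case (c) describes the tail of the quenched law of a diffusion in a random velocity field. Brockington and Warren \cite{BW22} conjectured that a KPZ limit persists there when the molecular diffusivity tends to zero. We prove this, with the total diffusivity normalized to one.

\begin{cor}[Weak diffusivity]\label{bw}
Let $\Phi\in C_c^\infty(\R)$ be positive definite with $\Phi(0)=1$. Take $C_\e(r)=(1-\theta_\e^2)\Phi(r/\e)$ and $V^\e=\lambda_\e W^\e$, where
\[
0<\theta_\e\to0,\qquad\lambda_\e\to\infty,\qquad\lambda_\e^2\e/\theta_\e\to\ell\in[0,\infty].
\]
If $\ell<\infty$, then $Z^\e\Rightarrow U^\sigma$ with $\sigma^2=\pi\ell\sqrt{2/|\Phi''(0)|}$. If $\ell=\infty$, then $Z^\e_{0,t}1(x)\to0$ in probability for all $t>0$ and $x$.
\end{cor}

The coefficient displayed in \cite{BW22} lacks the factor $\pi$, which comes from the integral \eqref{pi} below. The case $\ell=\infty$ was also conjectured in \cite{BW22}, and proved there when $\lambda_\e^2\e\to\infty$. The closest known convergence results concern a fixed positive molecular diffusivity \cite{Par24,Par} and sticky Brownian flows \cite{DDP23}.

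\begin{cor}[Derivative noise of any order]\label{frac}
Let $\eta$ be a space-time white noise, let $\varphi\in C_c^\infty(\R)$ be even with integral one, and let $\eta^\e$ be the spatial convolution of $\eta$ with $\e^{-1}\varphi(\cdot/\e)$. For $\gamma\ge1/4$, the propagators of
\[
\partial_tz=\tfrac12\partial_y^2z+\beta_\e\,z\,(-\partial_y^2)^{\gamma/2}\eta^\e
\]
converge in law in $C(\R^4_\uparrow)$ to $U^\sigma$, where
\[
\begin{array}{lll}
\beta_\e=\e^{\gamma-1/4},&\sigma^2=\frac1{2\pi}\int_\R|k|^{4\gamma-2}\hat\varphi(k)^4\,dk&\text{if }\gamma>1/4,\\[4pt]
\beta_\e=|\log\e|^{-1/4},&\sigma^2=1/\pi&\text{if }\gamma=1/4.
\end{array}
\]
\end{cor}

This is the entire range in which variance blowup occurs. Hairer \cite{Hai24} treated $\gamma=1$ on the circle, and Parekh treated integer $\gamma$ on the line in $\mathcal M(\R^2)$. Dareiotis and Gerencs\'er \cite{DG26} proved uniform convergence for $\gamma=1$ on the circle, with H\"older initial data and a nonlinear noise coefficient. They state the extension to $\gamma>1/4$ as expected. A weak-coupling variant with a Gaussian limit is in \cite{GT25}. Corollary \ref{frac} includes the endpoint, the whole line, and Dirac initial data.

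There are limitations. We need linearity and exact independence in time, so we do not recover the nonlinear equations of \cite{DG26} or the temporal mollifications of \cite{Hai24}. Also, while Theorem \ref{two} applies to \eqref{gshe} for any $D_\e$, the explicit condition (C) is proved only for even $D_\e$.

\medskip
\noindent\textbf{Outline.} Sections \ref{s2}, \ref{s3} and \ref{s4} contain the proofs of Theorems \ref{two}, \ref{four} and \ref{gauss}. Section \ref{s5} derives the corollaries and identifies joint limits with the driving noise.

\section{Proof of Theorem \ref{two}}\label{s2}

\subsection{The scalar case}
Suppose that space is a single point. Then a homogeneous flow is a martingale with stationary independent multiplicative increments. If it is continuous, it is a geometric Brownian motion, and its variance determines its law. On the other hand, multiplying by $1\pm j$ with fair signs at rate $j^{-2}$ gives the moments $e^{\binom n2t}$ for $n\le3$, just as for geometric Brownian motion. Only the fourth moment detects the jumps.

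In the spatial problem we have two tasks. We show that two moments suffice to express the flow, approximately, as a fixed polynomial in sums of independent variables. We also show that small jumps force these sums to obey the central limit theorem.

\subsection{The general case}
We use the following standard facts about $U=U^\sigma$; see \cite{Wal86,BC95,AJRS}. It is a homogeneous flow with a positive continuous density, and $\|U_{0,t}(x,y)\|_p\le c_p\,p_t(x-y)$ for $t\le1$. By It\^o's isometry, for $t\le1$,
\begin{equation}\label{Usmall}
\|U_{0,t}1(x)-1\|_2\le ct^{1/4},\qquad\Big\|\int(y-x)U_{0,t}(x,y)\,dy\Big\|_2\le ct^{3/4}.
\end{equation}

The first lemma is a multiplicative John--Nirenberg inequality. Junk \cite{Jun} used a related combination of convexity and stopping times to gain moments for directed polymers.

\begin{lem}\label{JN}
Let $Z$ be a homogeneous flow with jumps at most $j$, and let $p\ge1$. Put $b=\E|Z_{0,T}1(0)-1|$ and $\alpha=2b+j$. If $\alpha\le1/(4p)$, then
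\[
\|Z_{0,T}1(x)-1\|_p\le c_p\alpha,\qquad \sup_{t\le nT}\|Z_{0,t}1(x)\|_p\le(1+c_p\alpha)^n\quad(n\ge1),
\]
where $c_p$ depends only on $p$.
\end{lem}

\begin{proof}
We may assume $\alpha>0$. Let $M_t=Z_{0,t}1(x)$, and let $\mathcal F_t$ be generated by the measures $Z_{0,r}(x,\cdot)$ with $r\le t$. Since $|M_t-1|$ is a submartingale, homogeneity gives $\E|Z_{t,T}1(y)-1|\le b$ for all $y$ and $0\le t<T$. Now
\[
M_T-M_t=\int Z_{0,t}(x,dy)\big(Z_{t,T}1(y)-1\big),
\]
and $Z_{t,T}$ is independent of $\mathcal F_t$. Hence
\begin{equation}\label{bmo}
\E\big[|M_T-M_\tau|\,\big|\,\mathcal F_\tau\big]\le bM_\tau
\end{equation}
for deterministic $\tau\le T$. Approximation from the right by finitely valued stopping times extends \eqref{bmo} to every stopping time $\tau\le T$ of the usual augmentation.

Set $\tau_0=0$ and $\tau_{k+1}=\inf\{t\in[\tau_k,T]:|M_t-M_{\tau_k}|>\alpha M_{\tau_k}\}$, with $\inf\emptyset=\infty$. Because $j\le\alpha$, the ratio $M_{\tau_{k+1}}/M_{\tau_k}$ lies in $[(1-\alpha)^2,(1+\alpha)^2]$ when $\tau_{k+1}\le T$. In particular these values of $M$ are positive. On $\{\tau_k\le T\}$, optional stopping and \eqref{bmo} give
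\[
\alpha M_{\tau_k}\mathbb P(\tau_{k+1}\le T\mid\mathcal F_{\tau_k})\le\E\big[|M_T-M_{\tau_k}|\,\big|\,\mathcal F_{\tau_k}\big]\le bM_{\tau_k}.
\]
Thus $N=\#\{k\ge1:\tau_k\le T\}$ satisfies $\mathbb P(N\ge k)\le2^{-k}$. Since $M_T$ lies between $(1-\alpha)^{2N+1}$ and $(1+\alpha)^{2N+1}$,
\[
|M_T-1|\le\alpha(2N+1)e^{\alpha(2N+1)}.
\]
The first bound follows because $2p\alpha\le\frac12<\log2$. For the second, iterate the conditional Minkowski inequality $\|Z_{0,t+T}1(x)\|_p\le\|Z_{0,t}1(x)\|_p\|Z_{0,T}1(0)\|_p$, and note that $\|M_t\|_p$ is nondecreasing.
\end{proof}

For an interval $I=(s,t]$, write $Z_I=Z_{s,t}$. For $\phi\in C_c^\infty(\R)$, put
\[
\Theta^\e_I(\phi)=\int\phi(x)\big(Z^\e_I1(x)-1\big)\,dx,
\]
and let $\Theta_I(\phi)$ be the same quantity for $U$. These variables will serve as a coarse-grained noise, in the spirit of \cite{CSZ}.

\begin{prop}[Reduction to a central limit theorem]\label{transfer}
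Let $Z^\e$ be flows whose first two moments converge. Suppose that for some $p>2$, every $\phi\in C_c^\infty(\R)$ and every interval $I$ of length $|I|\le1$,
\begin{equation}\label{lyap}
\limsup_{\e\to0}\E|\Theta^\e_I(\phi)|^p\le c(\phi)|I|^{3/2}.
\end{equation}
Then $Z^\e\Rightarrow U^\sigma$.
\end{prop}

\begin{proof}
Let $X_i^\e=Z^\e_{s_i,t_i}f_i(x_i^\e)$ and $X_i=U_{s_i,t_i}f_i(x_i)$ for $i\le m$. If $\sigma=0$, then $X_i^\e$ tends to the constant $X_i$ in $L^2$. So assume $\sigma>0$, and fix $\delta>0$.

\emph{Step 1: approximation of the limit.} We use It\^o's construction of the Wiener chaos from off-diagonal step functions. It provides a finite family of disjoint intervals $I$, functions $\phi_l\in C_c^\infty(\R)$, and polynomials $\mathcal P_i$ in the variables $g_{I,l}=\sigma\xi(1_I\otimes\phi_l)$, such that $\|X_i-\mathcal P_i(g)\|_2<\delta$ and no monomial uses the same interval twice. After refining the family, we may assume that $(s_i,t_i]$ is a union of its intervals and that $\mathcal P_i$ uses only those.

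Cut each $I$ into $N$ equal cells $J$, and set $\Sigma^N_{I,l}=\sum_{J\subset I}\Theta_J(\phi_l)$. Define $\Sigma^{\e,N}$ likewise from $Z^\e$. For $J=(s,t]$,
\begin{equation}\label{theta}
\Theta_J(\phi)=\sigma\int_s^t\!\!\int u_r(y)\,\xi(dr,dy),\qquad u_r(y)=\int\phi(x)U_{s,r}(x,y)\,dx .
\end{equation}
We have $u_r\to\phi$ in $L^2(\Omega\times\R)$ as $r\downarrow s$, at a rate independent of $s$. So $\Sigma^N\to g$ in $L^2$. The factors of each monomial are independent, so also $\mathcal P_i(\Sigma^N)\to\mathcal P_i(g)$ in $L^2$.

\emph{Step 2: the error depends on only two moments.} We claim that for fixed $N$,
\begin{equation}\label{same}
\lim_{\e\to0}\|X_i^\e-\mathcal P_i(\Sigma^{\e,N})\|_2=\|X_i-\mathcal P_i(\Sigma^N)\|_2 .
\end{equation}
The variable $\mathcal P_i(\Sigma^{\e,N})$ is a fixed linear combination of products $\Pi^\e=\prod_{J\in\mathcal J}\int\phi_J\,Z^\e_J1$ over sets $\mathcal J$ of distinct cells. By independence, the expectation of a product of two such terms factors into first and second moments, and hence converges. So does $\E[(X_i^\e)^2]$.

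For the cross terms, let $J_1,\dots,J_k$ be the cells of $(s_i,t_i]$ in order. Definition \ref{flow} gives $\E[X_i^\e\Pi^\e]=K_{J_1}^\e\cdots K_{J_k}^\e f_i(x_i^\e)$, where
\[
K^\e_Jh(x)=\begin{cases}Q_J^{\e,1}h(x),&J\notin\mathcal J,\\ \int\phi_J(x')\,Q_J^{\e,2}(h\otimes1)(x,x')\,dx',&J\in\mathcal J.\end{cases}
\]
For $n\le2$, the finite measures $Q_J^{\e,n}(\mathbf x_\e,\cdot)$ converge weakly whenever $\mathbf x_\e$ converges. Therefore, if $h_\e\to h\in C_b(\R)$ boundedly and locally uniformly, then $K_J^\e h_\e$ converges in the same sense to the corresponding function for $U$, which is again in $C_b(\R)$. Induction over the cells proves \eqref{same}.

\emph{Step 3: conclusion.} The vector $\Sigma^{\e,N}$ is a sum of independent centered vectors, one for each cell. As $\e\to0$, its covariance tends to that of $\Sigma^N$. By \eqref{lyap}, the sum of the $p$th moments of the summands has upper limit $O(N^{-1/2})$. Let $N_\e\to\infty$ slowly enough. Then $\Sigma^{\e,N_\e}\to g$ in law by Lyapunov's theorem, and Steps 1 and 2 give
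\[
\limsup_{\e\to0}\|X_i^\e-\mathcal P_i(\Sigma^{\e,N_\e})\|_2\le\delta .
\]
Since $\delta$ was arbitrary, $(X_i^\e)\to(X_i)$ in law.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Under either of the two conditions,
\[
\limsup_{\e\to0}\E|Z^\e_{0,T}1(0)-1|\le cT^{1/4},\qquad T\le1 .
\]
If second moments converge, this follows from Cauchy--Schwarz and \eqref{Usmall}. If $Z^\e\Rightarrow U^\sigma$, use the identity $\E|M-1|=2\E(1-M)^+$ for $M\ge0$ of mean one, whose right side involves a bounded continuous function.

Apply Lemma \ref{JN} with $T$ small depending on $p$. It shows that for every $p$,
\[
\limsup_{\e\to0}\|Z^\e_{0,t}1(0)\|_p<\infty\quad(t>0),\qquad\limsup_{\e\to0}\|Z^\e_{0,t}1(0)-1\|_p\le c_pt^{1/4}\quad(t\le1).
\]
The second bound with $p=6$ gives \eqref{lyap}. So convergence of two moments implies $Z^\e\Rightarrow U^\sigma$.

Conversely, suppose that $Z^\e\Rightarrow U^\sigma$. The first bound makes $\prod_{i\le n}Z^\e_{s,t}f_i(x_i^\e)$ uniformly integrable. Thus the measures $Q^{\e,n}_{s,t}(\mathbf x_\e,\cdot)$ converge when tested on product functions, and in particular their Fourier transforms converge. Hence they converge weakly, whenever $\mathbf x_\e$ converges. H\"older's inequality and homogeneity give the required uniform bound, so all moments converge.
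\end{proof}

\section{Proof of Theorem \ref{four}}\label{s3}

\begin{proof}[Proof of (a)]
In \eqref{theta} we have $\|u_r(y)\|_4\le cP_{r-s}|\phi|(y)$ when $r-s\le1$. The Burkholder--Davis--Gundy and Minkowski inequalities give $\E[\Theta_I(\phi)^4]\le c(\phi)|I|^2$ for $|I|\le1$. If four moments converge, then $\E[\Theta^\e_I(\phi)^4]\to\E[\Theta_I(\phi)^4]$, and Proposition \ref{transfer} applies.
\end{proof}

\begin{proof}[Proof of (b)]
Let $\xi^\perp$ be the projection of $\xi$ onto the spatial frequencies outside $[-1,1]$. Its spatial covariance is $\delta_0-h$, where $h(r)=\sin r/(\pi r)$. The kernels $U^\perp_{s,t}=\E[U_{s,t}\mid\xi^\perp]$ form a flow with continuous mass. Its moments are given by \eqref{bose} with $\delta_0-h$ in place of $\delta_0$. For mollified noise this is the Feynman--Kac formula, and it passes to the limit because the mollified solutions converge in every $L^p$ \cite{BC95}.

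We replace the missing frequencies by jumps. Take an independent Poisson process of times $\tau$, with rate $\nu=2\sigma^2/(\pi j^2)$. To each time attach an independent multiplication operator
\[
m_\tau(x)=1+j\cos(Kx+\vartheta),
\]
where $(K,\vartheta)$ is uniform on $[-1,1]\times[0,2\pi]$. If $\tau_1<\dots<\tau_k$ are the Poisson times in $(s,t]$, put
\[
Z_{s,t}=U^\perp_{s,\tau_1}m_{\tau_1}U^\perp_{\tau_1,\tau_2}\cdots m_{\tau_k}U^\perp_{\tau_k,t}.
\]
This is a homogeneous flow with jumps at most $j$. Averaging over the Poisson process multiplies the integrand in the $n$th moment of $U^\perp$ by $\exp\int_0^{t-s}w_n(B_r)\,dr$, where $w_n(\mathbf x)=\nu(\E\prod_im_\tau(x_i)-1)$. Products of an odd number of cosines have mean zero, so for $n\le4$,
\[
w_n(\mathbf x)=\sigma^2\sum_{i<k}h(x_i-x_k)+1_{\{n=4\}}\,\nu j^4\,\E\prod_{i=1}^n\cos(Kx_i+\vartheta).
\]
The first term restores \eqref{bose}, so the first three moments agree with those of $U$. The second term is bounded and continuous, and equals $3\nu j^4/8$ at the origin. Hence
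\[
\E[Z_{0,t}1(0)^4]-\E[U_{0,t}1(0)^4]=\tfrac38\nu j^4t+o(t)\qquad(t\to0),
\]
and the laws differ.
\end{proof}

\begin{rk}\label{measure}
In \cite[Proposition 1.1]{Par}, the $Z_{s,t}$ are random measures on $\R^2$ indexed by rational times, and composition is defined by mollifying the middle variable. Suppose that their mixed moments up to order four agree with those of $U$, as in Tsai's axioms.

Then $(U_{s,t},f)\mapsto(Z_{s,t},f)$ extends to a mean-preserving isometry of the closed linear spans in $L^2$. The images of the variables $U_{s,t}(x,y)$ form a nonnegative $L^2$-continuous field, and a measurable version of this field is a density for $Z_{s,t}$. By independence, products of two such fields over adjacent intervals have the same inner products as for $U$. So the mollified composition converges in $L^2$ to the ordinary composition, and we obtain a flow indexed by rational times. By monotone convergence, its variables $\Theta_I(\phi)$ have the same fourth moments as those of $U$. The proof of Proposition \ref{transfer}, with rational intervals, now identifies its law. Thus four moments can replace nineteen.
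\end{rk}

\section{Proof of Theorem \ref{gauss}}\label{s4}

We often omit $\e$, and we write
\[
a=1-C\in(0,2),\qquad q=R/a=F',\qquad R_\kappa=R+2\kappa D+\kappa^2C\quad(\kappa\in\R).
\]
The function $R_\kappa$ is the covariance of $V+\kappa W$, so it is positive definite. The propagators of \eqref{gshe} are
\begin{equation}\label{fk}
Z_{s,t}f(x)=\mE_B\Big[f(X_t)\exp\Big(\int_s^tV(dr,X_r)-\tfrac12R(0)(t-s)\Big)\Big].
\end{equation}
Here $B$ is an independent Brownian motion, $X_s=x$, and
\[
dX=W(dt,X)-D(0)\,dt+\sqrt{1-C(0)}\,dB .
\]
We refer to \cite{Kun} for this construction. It gives a translation-invariant flow with continuous mass and first moment $P_{t-s}$.

\subsection{Two identities}
Under $\mE_r$, let $Y$ be the diffusion with generator $a\partial^2$ started at $r$. It is a martingale with $d\langle Y\rangle=2a(Y)\,dt\le4\,dt$.

\begin{lem}\label{ident}\leavevmode
\begin{enumerate}
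\item[(i)] Given $Y$, let $S_t$ be Gaussian with mean $x_1+x_2+2\int_0^tD(Y_s)\,ds$ and variance $2\int_0^t(1+C(Y_s))\,ds$. Then
\[
Q^2_{0,t}H(x_1,x_2)=\mE_{x_1-x_2}\Big[H\big(\tfrac{S_t+Y_t}2,\tfrac{S_t-Y_t}2\big)e^{\int_0^tR(Y_s)ds}\Big].
\]
\item[(ii)] Let $\rho\in[0,1]$, and write $(V,W)=\sqrt\rho\,(V_1,W_1)+\sqrt{1-\rho}\,(V_2,W_2)$ with independent copies of the noise. Then $\E[Z\mid V_1,W_1]$ is the flow driven by $\sqrt\rho\,(V_1,W_1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Multiply two copies of \eqref{fk} with independent Brownian motions. The product of the weights is a stochastic exponential times $\exp\int R(X^1-X^2)$. After the corresponding Girsanov transformation, $(X^1,X^2)$ has generator
\[
\tfrac12\Delta+C(x_1-x_2)\partial_1\partial_2+D(x_1-x_2)(\partial_1+\partial_2),
\]
because $D$ is even. In the coordinates $r=x_1-x_2$ and $z=x_1+x_2$, this is $a\partial_r^2+(1+C)\partial_z^2+2D\partial_z$.

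(ii) By L\'evy's theorem, $\int V_2(dr,X_r)$ and $\int W_2(dr,X_r)$ form a correlated planar Brownian motion independent of $(V_1,W_1,B)$. Integrate it out in \eqref{fk} using Girsanov's theorem. The drift becomes $-\rho D(0)$ and the molecular diffusivity becomes $1-\rho C(0)$, as required.
\end{proof}

Put
\[
A_t^\kappa=\int_0^tR_\kappa(Y_s)\,ds,\qquad T^\kappa_tf(r)=\mE_r\big[f(Y_t)e^{A^\kappa_t}\big].
\]
For $H(y_1,y_2)=e^{\kappa(y_1+y_2)}f(y_1-y_2)$, part (i) reads
\begin{equation}\label{QT}
Q^2_{0,t}H(x_1,x_2)=e^{\kappa^2t+\kappa(x_1+x_2)}\,T^\kappa_tf(x_1-x_2).
\end{equation}
If $f\in C_b(\R)$ and $m$ exceeds the exponential growth rate of $\|T_t^\kappa1\|_\infty$, then the resolvent $v=\mathcal G_mf=\int_0^\infty e^{-mt}T^\kappa_tf\,dt$ is a bounded $C^2$ solution of
\begin{equation}\label{res}
v''+(R_\kappa/a)\,v=(mv-f)/a .
\end{equation}

\subsection{Estimates without uniform ellipticity}
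Fix an even nonzero $\chi\in C_c^\infty(-1,1)$ with $\chi\ge0$ and $\hat\chi\ge0$. For bounded continuous $f$, define
\[
\|f\|_*=\sup_{z\in\R}\|\chi(\cdot-z)f\|_{H^{-1}},\qquad\text{and put}\qquad\mathcal N=\|q\|_*+\|C/a\|_* .
\]
A partition of unity gives
\begin{equation}\label{dual}
\Big|\int f\psi\Big|\le c_L\|f\|_*\|\psi\|_{H^1}
\end{equation}
when $\psi$ is supported in an interval of length $2L$. By duality, if $f$ is even, its odd primitive has $L^2(-L,L)$ norm at most $c_L\|f\|_*$.

\begin{lem}\label{pd}\leavevmode
\begin{enumerate}
\item[(i)] If $f+g$ and $f-g$ are positive definite, then $\|g\|_*\le\|f\|_*=\|\chi f\|_{H^{-1}}$.
\item[(ii)] $\|q\|_*\le c\|F\|_{L^2(-1,1)}$ and $\|D/a\|_*^2\le\|q\|_*\|C/a\|_*$.
\item[(iii)] Condition \textup{(C1)} is equivalent to $\|C/a\|_*\to0$, and also to $\int\chi C/a\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The spectral measures satisfy $|\hat g|\le\hat f$. Since $\hat\chi\ge0$, the Fourier transforms of $\chi(\cdot-z)g$ and $\chi(\cdot-z)f$ are both bounded in modulus by that of $\chi f$.

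(ii) Since $1/a=\sum_{k\ge0}C^k$, division by $a$ preserves positive definiteness. Hence $\|q\|_*=\|\chi F'\|_{H^{-1}}$, which gives the first bound. Applying (i) to $R_{\pm\kappa}/a$ gives $2\kappa\|D/a\|_*\le\|q\|_*+\kappa^2\|C/a\|_*$ for every $\kappa>0$. Optimizing in $\kappa$ gives the second bound.

(iii) Use $C/a=C+C^2/a$ and $C^2\le2C^2/a$. Condition (C1) implies $\int\chi|C|/a\to0$. By (i) and the embedding $L^1\subset H^{-1}$, this implies $\|C/a\|_*\to0$, and hence $\int\chi C/a\to0$. Finally, $C$ and $C^2/a$ are positive definite, so
\[
\int\chi(\cdot-z)\,C^2/a\le\int\chi\,C^2/a\le\int\chi\,C/a\qquad(z\in\R).
\]
Thus $\int\chi C/a\to0$ implies (C1).
\end{proof}

In particular, a bound on $\mathcal N$ bounds $\|R_\kappa/a\|_*$ for each $\kappa$. It also bounds the positive function $1/a=1+C/a$ in $L^1_\loc$.

\begin{lem}\label{apriori}
Suppose that $\mathcal N\le K$, and let $p\ge1$. With constants depending only on $K,\kappa,p$,
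\[
\mE_r[e^{pA^\kappa_t}]\le ce^{ct}\quad(t\ge0),\qquad\mE_r[(e^{A^\kappa_t}-1)^2]^{1/2}\le ct^{1/4}\quad(t\le1).
\]
\end{lem}

\begin{proof}
Let $\Gamma=-\frac12e^{-|\cdot|}*(R_\kappa/a)$, so that $\Gamma''-\Gamma=R_\kappa/a$. By \eqref{dual} and a partition of unity, $\|\Gamma\|_\infty\le c$. The equation then gives $\sup_z\int_z^{z+1}(\Gamma')^2\le c$, so $|\Gamma(y)-\Gamma(y')|\le c|y-y'|^{1/2}$. By It\^o's formula,
\begin{equation}\label{ito}
A^\kappa_t=\Gamma(Y_t)-\Gamma(Y_0)-\mathsf M_t-\int_0^t(a\Gamma)(Y_s)\,ds,\qquad\mathsf M_t=\int_0^t\Gamma'(Y_s)\,dY_s .
\end{equation}
Let $L^y_t$ be the semimartingale local time of $Y$. Then $\langle\mathsf M\rangle_t=\int\Gamma'(y)^2L_t^y\,dy$, and the coefficient $a$ no longer appears. Tanaka's formula gives $\mE_rL_t^y\le2\mE_r(|Y_t-r|-|y-r|)^+$. Summing over unit intervals,
\[
\mE_r\langle\mathsf M\rangle_t\le c\,\mE_r\big[|Y_t-r|+|Y_t-r|^2\big]\le c\sqrt t\qquad(t\le1).
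\]
The Markov property now yields $\mE_r\langle\mathsf M\rangle_t^k\le k!(c\sqrt t)^k$ for $t\le1$. Summing for small $t$ and iterating, we get $\mE_re^{2p^2\langle\mathsf M\rangle_t}\le ce^{ct}$ for all $t$. The first claim follows from \eqref{ito} and $\mE_re^{-p\mathsf M_t}\le(\mE_re^{2p^2\langle\mathsf M\rangle_t})^{1/2}$.

The same bounds give $\mE_r[|A^\kappa_t|^4]^{1/4}\le ct^{1/4}$ for $t\le1$. The second claim follows from $|e^A-1|\le|A|(1+e^A)$.
\end{proof}

If $\mathcal N\le K$, it follows that $\operatorname{Var}(Z_{0,t}1(0))=T^0_t1(0)-1\le ct^{1/4}$ for $t\le1$. Lemma \ref{JN} therefore gives, for all $p$ and $T$,
\begin{equation}\label{allp}
\|Z_{0,t}1(x)-1\|_p\le c(K,p,T)\,t^{1/8}\qquad(t\le T).
\end{equation}
H\"older's inequality, applied first in $y$ and then on $\Omega$, also gives
\begin{equation}\label{holder}
\E|Z_{0,t}g(x)|^p\le\E\big[Z_{0,t}1(x)^{2p-1}\big]^{1/2}\big(P_t|g|^{2p}(x)\big)^{1/2}.
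\end{equation}

The next lemma explains the quadratic term in (C2). It uses the quasi-derivative from the theory of Sturm--Liouville operators with singular potentials \cite{SS}. For $F\in L^2_\loc$ and $v\in H^1_\loc$, the product $F'v$ means $(Fv)'-Fv'$.

\begin{lem}\label{ode}
Let $v_\e''+F_\e'v_\e=g_\e$, where $F_\e$ is any sequence of smooth functions bounded in $L^2_\loc$. Suppose that $v_\e\in C^2$ is locally uniformly bounded and that $g_\e$ is bounded in $L^1_\loc$. Then $v_\e$ is bounded in $H^1_\loc$. If also $v_\e\to v$, $g_\e\to g$, $F_\e\to F$ and $(F_\e-F)^2\to\mu$ as distributions, then
\[
v''+(F'+\mu)v=g .
\]
\end{lem}

\begin{proof}
Test the equation with $\zeta^2v_\e$, where $\zeta\in C_c^\infty(\R)$. This gives
\[
\int\zeta^2(v_\e')^2=-2\int\zeta\zeta'v_\e v_\e'-\int F_\e(\zeta^2v_\e^2)'-\int\zeta^2g_\e v_\e\le c\big(1+\|\zeta v_\e'\|_{L^2}\big),
\]
which proves the first claim. In the second claim, $v_\e\to v$ is therefore locally uniform.

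Put $w_\e=v_\e'+F_\e v_\e$. It is bounded in $L^2_\loc$, and $w_\e'=g_\e+F_\e v_\e'$ is bounded in $L^1_\loc$. Hence $w_\e$ converges \emph{strongly} in $L^2_\loc$ to $w=v'+Fv$. Since $F_\e^2\to F^2+\mu$ vaguely, we can pass to the limit in $w_\e'=g_\e+F_\e w_\e-F_\e^2v_\e$. The result is $w'=g+Fv'-\mu v$, which is the stated equation.
\end{proof}

\begin{lem}\label{equi}
Suppose that $\sup_\e\mathcal N_\e<\infty$. For bounded Lipschitz $f$, the functions $(t,r)\mapsto T_t^{\e,\kappa}f(r)$ are locally equicontinuous. For fixed $t$, so are the functions
\[
\psi^\e_t(r)=\mE_r\int_0^tC_\e(Y_s)\,ds .
\]
\end{lem}

\begin{proof}
Lemma \ref{apriori} gives $\|T^\kappa_\delta f-f\|_\infty\le c\delta^{1/4}$ for $\delta\le1$. By the semigroup property, $g=T^\kappa_tf$ satisfies the same bound, locally uniformly in $t$. This proves equicontinuity in time. It also shows that $\|m\mathcal G_mg-g\|_\infty\le cm^{-1/4}$ for large $m$. For fixed $m$, the functions $\mathcal G_mg$ are bounded in $H^1_\loc$, by \eqref{res} and Lemma \ref{ode}. Equicontinuity in space follows.

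For $\psi_t^\e$, apply the same argument to the equation with $V=0$. Its semigroup satisfies $\|T^0_\delta\psi_t-\psi_t\|_\infty\le2\delta$.
\end{proof}

\subsection{Sufficiency}

\begin{proof}[Proof that \textup{(C)} implies \textup{(B)}]
By Lemma \ref{pd}, $\mathcal N_\e$ is bounded and $\|R_\kappa/a-q\|_*\to0$ for each $\kappa$. So the odd primitive of $R_\kappa/a$ differs from $F_\e$ by a term tending to zero in $L^2_\loc$, and it also satisfies (C2). Moreover $1/a\to1$ vaguely.

Fix $\kappa$ and a bounded Lipschitz $f$. By Lemma \ref{equi}, every subsequence has a further one along which $T_t^{\e,\kappa}f(r)$ converges locally uniformly and $F_\e$ converges weakly. Let $v$ be the Laplace transform in $t$ of the first limit, at a large parameter $m$. Lemmas \ref{apriori} and \ref{ode}, applied to \eqref{res}, show that $v$ is bounded and
\[
v''+\sigma^2\delta_0v=mv-f .
\]
For $m>\sigma^4/4$ this equation has only one bounded solution. Indeed, a bounded solution with $f=0$ has the form $v(0)e^{-\sqrt m|r|}$, where $(\sigma^2-2\sqrt m)v(0)=0$. The resolvent associated with \eqref{bose} for $n=2$ solves the same equation. By uniqueness of Laplace transforms, the right side of \eqref{QT} converges locally uniformly to its counterpart for $U^\sigma$.

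Now let $\mathbf x_\e\to\mathbf x$ and $f\ge0$. We have shown that the moment generating functions of $y_1+y_2$ under the measures $f(y_1-y_2)Q^{\e,2}_{0,t}(\mathbf x_\e,d\mathbf y)$ converge on all of $\R$. Hence the characteristic functions converge too. By linearity we may then take $f$ to be a sine or a cosine. So the Fourier transforms of $Q^{\e,2}_{0,t}(\mathbf x_\e,\cdot)$ converge, and these measures converge weakly. Their masses are uniformly bounded by Lemma \ref{apriori}. Theorem \ref{two} now gives (B).
\end{proof}

\begin{proof}[Proof that \textup{(B)} implies \textup{(A)}]
Locally uniform convergence of second moments makes $x\mapsto Z^\e_{s,t}f(x)$ asymptotically equicontinuous in $L^2(\Omega)$ on compact sets. Approximating by Riemann sums, the variables $\int\phi\,Z^\e_{s,t}f$ converge jointly in law, for finitely many $\phi,f\in C_c(\R)$ and $s<t$. Any function in $C_c(\R^2)$ is a uniform limit of sums of products $\phi\otimes f$ supported in a fixed compact set. Since the first moment is $P_{t-s}$, this gives (A), even jointly over finitely many intervals.
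\end{proof}

\subsection{Necessity}
Condition (A) gives no moment bounds, so we first damp the noise until we have them. We then show that no damping was needed.

\begin{proof}[Proof that \textup{(A)} implies \textup{(C)}]
Fix $K>0$. Let $\rho_\e$ be the largest $\rho\in[0,1]$ for which the covariances $\rho(R_\e,D_\e,C_\e)$ satisfy $\mathcal N\le K$. Since $\mathcal N$ is continuous in $\rho$, it equals $K$ if $\rho_\e<1$. Let $\tilde Z^\e$ be the corresponding flow. In Steps 1--3, all coefficients and semigroups refer to $\tilde Z^\e$.

\emph{Step 1: domination.} Let $\phi\in C_c(\R)$, and let $g(x,y)$ be either $\phi(x)$ or $\phi(x)(y-x)$. Write $(Z,g)=\int g(x,y)\,dx\,Z_{0,t}(x,dy)$. The measures in (A) all have the same intensity, which integrates $|g|$. Hence $(Z^\e,g)\to(U,g)$ in law. These variables are uniformly integrable, because $(Z^\e,|g|)$ converges in law and has the same mean as its limit.

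Let $\Psi$ be convex and Lipschitz, with $\Psi(u)\le u^2$. Lemma \ref{ident}(ii) and Jensen's inequality give
\[
\E\Psi((\tilde Z^\e,g))\le\E\Psi((Z^\e,g))\longrightarrow\E\Psi((U,g))\le\E[(U,g)^2].
\]
By \eqref{allp} and \eqref{holder}, the variables $(\tilde Z^\e,g)$ are bounded in $L^4$. Taking $\Psi(u)=u^2$ on larger and larger intervals, we obtain
\begin{equation}\label{dom}
\limsup_{\e\to0}\E[(\tilde Z^\e,g)^2]\le\E[(U,g)^2].
\end{equation}

\emph{Step 2: the damped noise satisfies \textup{(C1)}.} Take $t\le1$ and $g=\phi(x)(y-x)$, where $\phi$ is a probability density. In Lemma \ref{ident}(i), the product of the two displacements is $\frac14((S_t-S_0)^2-(Y_t-Y_0)^2)$. Its conditional mean given $Y$ is at least
\[
\Lambda=\tfrac12\int_0^t(1+C(Y_s))\,ds-\tfrac14(Y_t-Y_0)^2 .
\]
We have $\mE_r\Lambda=\psi_t(r)$ and $\mE_r[\Lambda^2]^{1/2}\le ct$. Lemma \ref{apriori} therefore gives
\[
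\E[(\tilde Z^\e,g)^2]\ge\iint\phi(x)\phi(x')\psi^\e_t(x-x')\,dx\,dx'-c_Kt^{5/4}.
\]
Combine this with \eqref{dom} and \eqref{Usmall}, and let $\phi\to\delta_0$ using Lemma \ref{equi}. We find that $\limsup_\e\psi_t^\e(0)\le c_Kt^{5/4}$.

When $V=0$ the preceding computation is an identity, and it shows that $\psi_t$ is the covariance function of the quenched mean displacement. So $\|\psi_t\|_\infty=\psi_t(0)$. By the Markov property, $\|\psi_t\|_\infty\le n\|\psi_{t/n}\|_\infty$. Letting $\e\to0$ and then $n\to\infty$, we get $\|\psi^\e_t\|_\infty\to0$ for every $t>0$.

Since $|\psi_t|\le t$, the function $w=\int_0^\infty e^{-t}\psi_t\,dt$ tends to zero uniformly. It solves $w-aw''=C$, so
\[
\int\chi C/a=\int\chi w/a-\int\chi''w\longrightarrow0 .
\]
By Lemma \ref{pd}, (C1) holds, $\|C/a\|_*\to0$, and $1/a\to1$ vaguely.

\emph{Step 3: a bound independent of $K$.} Taking $g=\phi(x)$ in \eqref{dom} and using Lemma \ref{equi} gives $\limsup_\e T^0_11(0)\le\E[U_{0,1}1(0)^2]$. By Cauchy--Schwarz, $\|T_t^01\|_\infty=T_t^01(0)$, and this quantity is nondecreasing and submultiplicative in $t$. So there is an $m>0$, depending only on $\sigma$, which exceeds its growth rate for all small $\e$.

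Let $v=\mathcal G_m1$ with $\kappa=0$. This function is positive and even. By \eqref{res}, $h=-v'/v$ satisfies $h(0)=0$ and the Riccati equation
\begin{equation}\label{ric}
q+h^2+\frac1{av}=h'+\frac ma .
\end{equation}
Choose $L$ so that $\zeta=\chi(\cdot/L)$ is positive on $[-1,1]$. Both $q$ and $\zeta^2$ are positive definite, so $\int\zeta^2q\ge0$. Testing \eqref{ric} with $\zeta^2$ and using $2|\zeta\zeta'h|\le\frac12\zeta^2h^2+2(\zeta')^2$, we get
\[
\int\zeta^2\Big(\frac{h^2}2+\frac1{av}\Big)\le2\int(\zeta')^2+m\int\frac{\zeta^2}a .
\]
The right side has a limit depending only on $\sigma$. Integrating \eqref{ric} gives
\[
F(r)=h(r)+\int_0^r\Big(\frac ma-h^2-\frac1{av}\Big),
\]
so $\limsup_\e\|F_\e\|_{L^2(-1,1)}\le c(\sigma)$. By Lemma \ref{pd} and Step 2, $\limsup_\e\mathcal N_\e\le K_0(\sigma)$, where $K_0(\sigma)$ does not depend on $K$. Choosing $K>K_0(\sigma)$ forces $\rho_\e=1$ for all small $\e$. Thus the original noise satisfies (C1), and $F_\e$ is bounded in $L^2_\loc$.

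\emph{Step 4: identification.} The bound \eqref{allp} now applies to $Z^\e$. So the second moments of $\int\phi\,Z^\e_{0,t}1$ converge for all $\phi\in C_c(\R)$. By polarization and Lemma \ref{equi}, $T^{\e,0}_t1$ converges locally uniformly to its counterpart for $U^\sigma$. For large $m$, therefore, $\mathcal G_m1$ converges to a positive solution $v$ of $v''+\sigma^2\delta_0v=mv-1$.

Suppose that $F_\e\to F$ weakly along a subsequence, and let $\mu$ be any vague limit point of $(F_\e-F)^2$. Lemma \ref{ode} gives $(F'+\mu)v=\sigma^2\delta_0v$. Multiplying by $1/v\in H^1_\loc$ gives $F'+\mu=\sigma^2\delta_0$. This is (C2).
\end{proof}

\subsection{The stronger topologies}

\begin{proof}[End of the proof of Theorem \ref{gauss}]
Assume (C), so that $\mathcal N_\e$ is bounded. The limits have been identified, and only tightness remains. For bounded Lipschitz $f$ and $\delta\le1$, the conditional Minkowski inequality, \eqref{allp} and \eqref{holder} give
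\[
\|Z_{s,t+\delta}f(x)-Z_{s,t}f(x)\|_p\le\|Z_{s,t}1(x)\|_p\sup_y\|Z_{0,\delta}f(y)-f(y)\|_p\le c\delta^{1/8}.
\]
This holds for all $p$, locally uniformly in $t\ge s$, so Kolmogorov's criterion gives tightness in the terminal time.

Now let $W=0$. We first estimate increments in $L^2$. Let $k_t$ be the kernel of $e^{t\mathcal H}$, where $\mathcal H=\partial^2+R$. Lemma \ref{ident}(i) gives
\begin{equation}\label{dens}
\E[Z_{0,t}(x,y)Z_{0,t}(x',y')]=2p_{2t}(x+x'-y-y')\,k_t(x-x',y-y').
\end{equation}
By \eqref{dual}, a partition of unity and the one-dimensional Sobolev inequality,
\[
\Big|\int Rf^2\Big|\le c\|R\|_*\|f\|_{L^2}^{1/2}\|f\|_{H^1}^{3/2}.
\]
Thus, for a fixed large $m$, the quadratic form of $m-\mathcal H$ is comparable to $\|f\|_{H^1}^2$, uniformly in $\e$. By the spectral theorem, $e^{t\mathcal H}$ and $\mathcal He^{t\mathcal H}$ are bounded from $H^{-1}$ to $H^1$, uniformly in $\e$ and locally uniformly in $t>0$. Also $\|\delta_r-\delta_{r'}\|_{H^{-1}}\le c|r-r'|^{1/2}$. So, with the same uniformity, \eqref{dens} is bounded, Lipschitz in $t$, and $\frac12$-H\"older in the space variables.

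Correlations at different times reduce to \eqref{dens}, since
\[
\E[Z_{0,t+\delta}(x,y)Z_{0,t}(x,y)]=\int p_\delta(y-y')\,\E[Z_{0,t}(x,y')Z_{0,t}(x,y)]\,dy',
\]
and similarly for the initial time. Expanding squares, we obtain
\begin{equation}\label{inc}
\|Z_{s,t}(x,y)-Z_{s',t'}(x',y')\|_2\le c\big(|s-s'|^{1/2}+|t-t'|^{1/2}+|x-x'|+|y-y'|\big)^{1/4}
\end{equation}
on compact subsets of $\R^4_\uparrow$, where $c$ depends on the noise only through a bound on $\|R\|_*$.

Let $p>2$, and let $\hat Z$ be the flow driven by $\sqrt{p-1}\,V$. By Lemma \ref{ident}(ii) and Mehler's formula, $Z$ is the image of $\hat Z$ under the Ornstein--Uhlenbeck operator with correlation $(p-1)^{-1/2}$. By Nelson's theorem, that operator is a contraction from $L^2$ to $L^p$ \cite[Chapter 5]{Jan}. Hence \eqref{inc} for $\hat Z$ implies \eqref{inc} for $Z$ with $\|\cdot\|_p$ in place of $\|\cdot\|_2$. Kolmogorov's criterion gives tightness in $C(\R^4_\uparrow)$.
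\end{proof}

\section{Proofs of the corollaries}\label{s5}

\begin{proof}[Proof of Corollary \ref{short}]
(a) Call the two terms of \eqref{sig} $b_\e$ and $e_\e$. Both are nonnegative, the first because $q$ is positive definite. Outside $[-r_\e,r_\e]$ we have $F_\e=\frac12b_\e\operatorname{sign}$. So $F_\e$ is bounded in $L^2_\loc$ exactly when $\sigma_\e$ is bounded. If $b_\e\to b$ and $e_\e\to e$ along a subsequence, then the weak limit is $F=\frac12b\operatorname{sign}$, and
\[
F_\e'\to b\delta_0,\qquad(F_\e-F)^2\to e\delta_0 .
\]
Thus (C2) is equivalent to $\sigma_\e\to\sigma$.

(b) Fix $\sigma>0$. For small $\e$, continuity gives $\rho_\e\in(0,1)$ such that \eqref{sig} equals $\sigma^2$ for the covariances $\rho_\e(R_\e,D_\e,C_\e)$. These still satisfy (C1), since $1-\rho C\ge(1-C)/2$. By (a), Lemma \ref{ident}(ii) and Jensen's inequality,
\[
\limsup_{\e\to0}\E\sqrt{Z^\e_{0,t}1(x)}\le\E\sqrt{M_t},\qquad\text{where }M_s=U^\sigma_{0,s}1(0).
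\]
To show that the right side vanishes as $\sigma\to\infty$, we use Liggett's argument, as in \cite{BW22}. It\^o's formula gives
\[
\frac{\sigma^2}8\int_0^t\E\Big[M_s^{-3/2}\int U^\sigma_{0,s}(0,y)^2\,dy\Big]ds\le1 .
\]
Let $M_s'$ be the mass outside $[-L,L]$, so that $\E M_s'\le t/L^2$. By Cauchy--Schwarz, the quantity in brackets is at least
\[
\frac{(M_s-M_s')^2}{2LM_s^{3/2}}\ge\frac{\sqrt{M_s}-2\sqrt{M_s'}}{2L}.
\]
Since $\E\sqrt{M_s}$ is nonincreasing, $\E\sqrt{M_t}\le16L/(\sigma^2t)+2\sqrt t/L$. Take $L=\sigma$ and let $\sigma\to\infty$.

(c) Here $R=\lambda_\e^2C$ and $\int C\ge0$. Hence $\sigma_\e^2\ge\lambda_\e^2\int C/a\ge\lambda_\e^2\int C^2/a$. So (C1) holds whenever $\sigma_\e$ is bounded. This applies in (a), and it applies to the damped covariances in (b), which is the only place where (C1) was used there.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bw}]
Since $\Phi$ has a spectral density, $\Phi''(0)<0$ and $\Phi(r)<1$ for $r\ne0$. Hence $1-\Phi(r)\ge cr^2$ on the support of $\Phi$. The substitution $r=\e\theta_\e u$ and dominated convergence give
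\begin{equation}\label{pi}
\frac{\theta_\e}\e\int_\R\frac{C_\e}{1-C_\e}\longrightarrow\int_\R\frac{du}{1+\frac12|\Phi''(0)|u^2}=\pi\sqrt{\frac2{|\Phi''(0)|}},
\end{equation}
and the same holds with $|C_\e|$ in the numerator. If $\ell<\infty$, then $F_\e$ is uniformly bounded, so the second term of \eqref{sig} is $O(\e)$ and $\sigma_\e\to\sigma$. If $\ell=\infty$, then $\sigma_\e\to\infty$. Apply Corollary \ref{short}(c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{frac}]
Here $W=0$ and
\[
F_\e(r)=\beta_\e^2\e^{-2\gamma}H(r/\e),\qquad H(r)=\frac1\pi\int_0^\infty k^{2\gamma-1}\hat\varphi(k)^2\sin(kr)\,dk .
\]
If $\gamma>1/4$, the prefactor is $\e^{-1/2}$, and $\int H^2=\sigma^2$ by Plancherel's theorem. If $\gamma=1/4$, then $H$ is the convolution of $\varphi*\varphi$ with $\operatorname{sign}(r)(2\pi|r|)^{-1/2}$. So $H(r)^2\sim1/(2\pi|r|)$ at infinity.

In both cases $\int_{-L}^LF_\e^2\to\sigma^2$ for every $L>0$. Therefore $F_\e^2\to\sigma^2\delta_0$, and $F_\e\to0$ weakly in $L^2_\loc$. This is (C2), and Theorem \ref{gauss} applies.
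\end{proof}

\begin{rk}[Joint limits]
Parekh notes that his characterization does not identify joint limits with the driving noise. The proof of Proposition \ref{transfer} does. Suppose that (C) holds with $\sigma>0$, and that $\dot V^\e$ and $\dot W^\e$ are spatial convolutions of one white noise $\eta$. Write $\dot V^\e=k_\e*\eta$, and assume that $k_\e*\psi\to b\psi$ in $L^2$ for all $\psi\in C_c^\infty(\R)$. Then
\[
\E[\Theta^\e_J(\phi)\,\eta(1_J\otimes\psi)]=\int_0^{|J|}(P_r\phi,k_\e*\psi)_{L^2}\,dr\longrightarrow b\int_0^{|J|}(P_r\phi,\psi)_{L^2}\,dr .
\]
Append the variables $\eta(1_J\otimes\psi)$ to the independent vectors in Step 3 of that proof. It follows that $(\eta,Z^\e)$ converges in law to $(\eta,U^\sigma)$, where $\eta$ and $\xi$ are jointly Gaussian white noises with correlation $b/\sigma$. The correlation is $0$ in Corollary \ref{frac}, as Hairer found for $\gamma=1$. It is $1/\gamma_{\mathrm{ext}}$ for the advective equation of \cite{Par}.
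\end{rk}

\end{document}
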